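\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{The optimal scaling factor of Laguerre approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The accuracy of a Laguerre approximation of degree $n$ depends on a scaling factor $\nu$, and the best choice of $\nu$ has been an open problem. We bound the projection error of every square integrable function, from above and from below, in terms of one function of two variables that involves neither $n$ nor $\nu$. Under a mild regularity condition, this yields a formula for the optimal scaling factor whenever the best rate lies between algebraic and geometric. For analytic functions the formula is explicit. For instance, a function that decays like $e^{-ax}$ and has its nearest pole on the parabola with focus $0$ and vertex $-\rho^2$ has optimal factor $\nu\sim(4a^2n/\rho^2)^{1/3}$ and error $\exp(-(1+o(1))(16a\rho^2n^2)^{1/3})$. We also find the exact exponents for interpolation, Gauss quadrature and entire functions, and compare them with the best possible ones. In particular, for analytic integrands with Gaussian decay, optimally scaled Gauss--Hermite quadrature needs asymptotically $\pi/4$ times as many nodes as the best trapezoidal rule and $3\pi/8$ times as many as the best of all rules.
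\end{abstract}

\section{Introduction}
Laguerre and Hermite expansions are basic tools on unbounded domains, where they underlie spectral methods, Gauss quadrature and the Weeks method for inverting Laplace transforms. In contrast to expansions on an interval, they contain a free parameter. On the half line one approximates $f$ from the space
\[
V_n^\nu=\{e^{-\nu x/2}u(x):\ u \text{ is a polynomial of degree at most } n\},
\]
where any $\nu>0$ is allowed. We write $E_n(f,\nu)$ for the distance from $f$ to $V_n^\nu$ in $L^2(\R_+,x^\alpha\dd x)$, $\alpha>-1$. It has long been known that this error is very sensitive to $\nu$ \cite{Shen2000,Tang1993}.

If the Laplace transform of $f$ is analytic at infinity, a fixed $\nu$ gives geometric convergence, and the best such $\nu$ is determined by the singularities of the transform \cite{Giunta1988,Weideman1999}. Most analytic functions are not of this kind. Wang \cite{Wang2024} obtained the rate $\exp(-2\rho\sqrt{\nu n})$ for functions analytic in a parabola with vertex $-\rho^2$, as long as $\nu$ is small compared with the rate of decay of $f$. (See \cite{WangZhang} for the Hermite case, and \cite{CH} for a gap in the proofs of \cite{Wang2024}. We do not use those theorems.) He observed that larger $\nu$ can do much better and left the optimal choice as an open problem. The best general results known to us are those of Hu and Yu \cite{HuYu1,HuYu2}. They bound the error by a spatial truncation error, a frequency truncation error and an exponentially small term, and choose $\nu$ by balancing the first two. This gives rates such as $\exp(-Cn^{2/3})$. However, these are upper bounds, and the truncations are made at a small fraction of the true bandwidths. They therefore determine neither the best $C$ nor the optimal $\nu$.

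In this paper we determine both. We introduce a \emph{joint truncation error} $\Theta_f(x,\lambda)$, which measures how far $f$ is from the sum of a function supported in $[0,x]$ and a function whose Hankel transform is supported in $[0,\lambda]$. Our first result, Theorem~\ref{thm:main}, holds for every $f\in L^2$. It says that $E_n(f,\nu)$ is equivalent to the supremum of $\Theta_f$ on the segment
\[
\frac{\lambda}{\nu}+\frac{\nu x}{4}=n,\qquad x,\lambda\ge0,
\]
up to an arbitrarily small relative change in $n$ and an exponentially small remainder. The choice of $\nu$ thus becomes a problem of plane geometry. If $(x_\varepsilon,\lambda_\varepsilon)$ maximizes $x\lambda$ on the convex hull of $\{\Theta_f>\varepsilon\}$, then the optimal factor and the least degree for accuracy $\varepsilon$ are asymptotically
\[
\nu_\varepsilon=2\sqrt{\lambda_\varepsilon/x_\varepsilon},\qquad n_\varepsilon=\sqrt{x_\varepsilon\lambda_\varepsilon},
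\]
under the conditions of Theorem~\ref{thm:opt}. We then evaluate these quantities for analytic functions with decay $\exp(-ax^p)$, both for individual functions and in the worst case. In the worst case, balancing the two truncation errors is optimal for $p\le1$, but not in general. Finally, we compute how far optimally scaled methods are from the best possible ones. This quantifies the comparison of Gauss--Hermite quadrature with the trapezoidal rule made by Trefethen \cite{Trefethen2022}. It also answers, at the level of the exponent, a question of Goda, Kazashi and Tanaka \cite{GKT}.

Several of our ideas have earlier sources. The association of Hermite functions with a disc in phase space is classical; see, for example, \cite{Daubechies1988}. Separating spatial from frequency errors by Gaussian cutoffs is the method of \cite{HuYu1,HuYu2}. Our lower bounds for classes of functions use Blaschke products and Jensen's inequality, as in \cite{Sugihara1997}. The new ingredients are the function $\Theta_f$ and an elementary estimate, Lemma~\ref{lem:gen}, which locates the resolved region of phase space without losing a constant factor.

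Section~\ref{sec:prelim} proves the estimates for Hankel transforms. Sections~\ref{sec:proj} and~\ref{sec:interp} treat projection and interpolation, and Section~\ref{sec:entire} treats entire functions. Applications are given in Section~\ref{sec:appl}, and Section~\ref{sec:concl} lists what remains open.

\section{Laguerre functions and their Hankel transforms}\label{sec:prelim}
Fix $\alpha>-1$, and let $\|\cdot\|$ and $\|\cdot\|_1$ be the $L^2$ and $L^1$ norms for the measure $x^\alpha\dd x$ on $\R_+$. The letters $C,c$ denote positive constants that may change from line to line and never depend on $n$, $k$ or $\nu$. The functions
\[
\ell_k^\nu(x)=\Big(\frac{\nu^{\alpha+1}k!}{\Gamma(k+\alpha+1)}\Big)^{1/2}e^{-\nu x/2}L_k^{(\alpha)}(\nu x),\qquad k\ge0,
\]
form an orthonormal basis of $L^2$, and $\Pi_n^\nu$ denotes the orthogonal projection onto $V_n^\nu$. With $\mathcal L_\nu=-\nu^{-1}(x\partial_x^2+(\alpha+1)\partial_x)+\nu x/4$, we have \cite[Chapter~18]{NIST}
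\begin{equation}\label{eq:eigen}
\mathcal L_\nu\ell_k^\nu=\Big(k+\frac{\alpha+1}2\Big)\ell_k^\nu,\qquad \|\ell_k^\nu\|_\infty\le C\nu^{(\alpha+1)/2}(k+1)^{|\alpha|/2}.
\end{equation}
The Hankel transform
\[
\Hk f(\lambda)=\int_0^\infty f(x)(\lambda x)^{-\alpha/2}J_\alpha(2\sqrt{\lambda x})\,x^\alpha\dd x
\]
is a unitary involution of $L^2$. It maps $e^{-sx}$ to $s^{-\alpha-1}e^{-\lambda/s}$ when $\Re s>0$. Let $P_\lambda=\Hk\mathbf 1_{[0,\lambda]}\Hk$. The spatial and frequency truncation errors are
\[
T_f(x)=\|\mathbf 1_{(x,\infty)}f\|,\qquad S_f(\lambda)=\|f-P_\lambda f\|.
\]
In the next two lemmas $\nu=2$, and we drop the superscript.

\begin{lemma}\label{lem:gen}
Let $\zeta=\tau+\ii\omega$ with $\tau\ne0$ and $|\zeta|\le1/30$. For all $k\ge0$ and $\lambda\ge0$,
\[
\big|\Hk[e^{-\zeta x}\ell_k](\lambda)\big|\le C(k+1)^{1/2}|\tau|^{-2\alpha-2}\exp\big(\tau(\lambda-2k)+7|\tau||\zeta|k\big).
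\]
\end{lemma}
\begin{proof}
Put $u=1-w$, $v=1+w$ and $D=v+\zeta u$. The generating function of the Laguerre polynomials reads $\sum_kw^ke^{-x}L_k^{(\alpha)}(2x)=u^{-\alpha-1}e^{-xv/u}$. Hence, for small $|w|$,
\begin{equation}\label{eq:gf}
\sum_{k\ge0}w^k\,\Hk\big[e^{-\zeta x}e^{-x}L_k^{(\alpha)}(2x)\big](\lambda)=D^{-\alpha-1}e^{-\lambda u/D}.
\end{equation}
Let $\kappa=2\tau-7|\tau||\zeta|$. Since $|\kappa|^3/3\le|\tau||\zeta|$, we have $\tanh\kappa\le2\tau-6|\tau||\zeta|$. Let $\Sigma=|u|^2+|v|^2=2(1+|w|^2)$. On the disc $|w|\le e^\kappa$ we have $1-|w|^2\ge-\frac12\Sigma\tanh\kappa$, and therefore
\begin{align*}
\Re(u\bar D)+\tau|D|^2&=1-|w|^2+\tau\Sigma+\tau\big(2\Re(\zeta u\bar v)+|\zeta u|^2\big)\\
&\ge\big(-\tfrac12\tanh\kappa+\tau-2|\tau||\zeta|\big)\Sigma\ \ge\ |\tau||\zeta|\Sigma\ \ge\ 2\tau^2.
\end{align*}
The left side is at most $3|D|$. Thus $|D|\ge2\tau^2/3$ and $\Re(u/D)\ge-\tau$ on this disc. The right side of \eqref{eq:gf} is therefore analytic there and bounded by $C|\tau|^{-2\alpha-2}e^{\tau\lambda}$. Cauchy's estimate gives the result, because the normalizing factor of $\ell_k$ is $O((k+1)^{1/2})$.
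\end{proof}

For $s\in\R$ we use the cutoff $\varphi_s(x)=(2\pi n)^{-1/2}\int_{x-s}^\infty e^{-u^2/(2n)}\dd u$. It increases with $s$, and
\begin{equation}\label{eq:cut}
\varphi_s(x)\le e^{-(x-s)^2/(2n)}\quad(x\ge s),\qquad 1-\varphi_s(x)\le e^{-(x-s)^2/(2n)}\quad(x\le s).
\end{equation}
From now on, $R_n(\delta)$ stands for a quantity $Cn^Ce^{-c\delta^2n}$ in which $C$ and $c$ depend only on $\alpha$.

\begin{lemma}\label{lem:cut}
Let $n\ge1$, $0<\delta<1$, $s\in\R$ and $0\le\lambda\le4n$. The following bounds hold in operator norm.
\begin{itemize}
\item[\rm(i)] If $s+\lambda\le(2-\delta)n$, then $\|(I-\Pi_n)\varphi_sP_\lambda\|\le R_n(\delta)$.
\item[\rm(ii)] If $s+\lambda\ge(2+\delta)n$, then $\|(I-P_\lambda)(1-\varphi_s)\Pi_n\|\le R_n(\delta)$.
\end{itemize}
\end{lemma}
\begin{proof}
Both norms are at most $1$, so we may assume $\delta\ge n^{-1/2}$. For $\zeta=\tau+\ii\omega$ with $0<|\tau|\le1/30$, put
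\[
m(\zeta)=\|P_\lambda e^{-\zeta x}(I-\Pi_n)\|\quad(\tau>0),\qquad m(\zeta)=\|(I-P_\lambda)e^{-\zeta x}\Pi_n\|\quad(\tau<0).
\]
We claim that, for all real $\omega$,
\begin{equation}\label{eq:m}
m(\zeta)\le C(n/|\tau|)^C\exp\big(\tau(\lambda-2n)+150|\tau||\zeta|n\big).
\end{equation}
Suppose first that $|\zeta|\le1/30$. If $\tau>0$, take the $L^2$ norm of the bound in Lemma~\ref{lem:gen} over $[0,\lambda]$ and sum over $k>n$. If $\tau<0$, take it over $(\lambda,\infty)$ and sum over $k\le n$. This gives \eqref{eq:m} with $7$ in place of $150$. Now suppose that $|\zeta|>1/30$. The exponent in \eqref{eq:m} is then at least $3|\tau|n$. For $\tau>0$ we have $m(\zeta)\le1$. For $\tau<0$ we have $m(\zeta)\le\|e^{-\tau x}\Pi_n\|\le C(n/|\tau|)^Ce^{3|\tau|n}$, by the first case with $\omega=\lambda=0$. This proves the claim.

By Laplace inversion,
\[
\frac1{2\pi\ii}\int_{\Re\zeta=\tau}e^{\zeta(s-x)+n\zeta^2/2}\,\frac{\mathrm d\zeta}{\zeta}
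=\begin{cases}\varphi_s(x),&\tau>0,\\ \varphi_s(x)-1,&\tau<0.\end{cases}
\]
Insert this with $\tau>0$ into the adjoint of the operator in (i), and with $\tau<0$ into the operator in (ii). Using \eqref{eq:m} and $|\zeta|\le|\tau|+|\omega|$, and evaluating the Gaussian integral in $\omega$, we bound either norm by
\[
C(n/|\tau|)^C\exp\big(\tau(s+\lambda-2n)+K\tau^2n\big),
\]
where $K\ge150$ is an absolute constant. Take $\tau=\delta/(2K)$ in (i) and $\tau=-\delta/(2K)$ in (ii).
\end{proof}

The last lemma of this section is of Paley--Wiener type. We write $D_t=\{y^2:|\Im y|<t\}$ for the interior of the parabola with focus $0$ and vertex $-t^2$.

\begin{lemma}\label{lem:PW}
\begin{itemize}
\item[\rm(i)] Let $\Gamma$ be a contour in $\Im y\ge t_0>0$ that runs from left to right and consists of finitely many segments and two horizontal rays. Suppose that $f(y^2)$ is analytic on the closed region between $\R$ and $\Gamma$, and decays there faster than any power. Then, for $\eta\ge1/t_0$,
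\[
S_f(\eta^2/4)\le Ct_0^{-1/2}\int_\Gamma|f(y^2)|\,|y|^{\alpha+1/2}e^{-\eta\Im y}\,|\mathrm dy|.
\]
\item[\rm(ii)] If $f\in L^2$ and the series below converges for $|\Im y|<t$, then $f$ extends analytically to $D_t$, and
\[
|f(y^2)|\le C(1+|y|)^{1/2}\sum_{j\ge0}(j+1)^Ce^{(j+1)|\Im y|}S_f(j^2/4).
\]
\end{itemize}
\end{lemma}
\begin{proof}
The Hankel functions satisfy $H^{(1)}_\alpha+H^{(2)}_\alpha=2J_\alpha$ and $H^{(1)}_\alpha(ze^{\ii\pi})=-e^{-\ii\pi\alpha}H^{(2)}_\alpha(z)$. Hence, for $v>0$,
\begin{equation}\label{eq:contour}
(v/2)^\alpha\,\Hk f(v^2/4)=\int_\Gamma f(y^2)H_\alpha^{(1)}(vy)\,y^{\alpha+1}\dd y.
\end{equation}
Indeed, this holds for the upper side of $\R$ in place of $\Gamma$, and the contour may be moved because the singularity at $0$ is integrable for $\alpha>-1$. Now $S_f(\eta^2/4)$ is the norm of \eqref{eq:contour} in $L^2((\eta,\infty),\frac v2\dd v)$. Moreover, $|H_\alpha^{(1)}(z)|\le C|z|^{-1/2}e^{-\Im z}$ for $|z|\ge1$ and $\Im z\ge0$. Minkowski's inequality gives (i). For (ii), write $f=\Hk(\Hk f)$, use $|z^{-\alpha}J_\alpha(z)|\le C(1+|z|)^{1/2}e^{|\Im z|}$, and apply the Cauchy--Schwarz inequality on each interval $j\le2\sqrt\lambda\le j+1$.
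\end{proof}

\section{Optimal scaling of Laguerre projections}\label{sec:proj}

\subsection{Square integrable functions}
For $f\in L^2$ and $x,\lambda\ge0$, define the joint truncation error
\[
\Theta_f(x,\lambda)=\inf\big\{\|f-g-h\|:\ g=\mathbf 1_{[0,x]}g,\ \ h=P_\lambda h,\ \ \|g\|,\|h\|\le\|f\|\big\}.
\]
It is nonincreasing in each variable, with $\Theta_f(x,0)=T_f(x)$ and $\Theta_f(0,\lambda)=S_f(\lambda)$. Put
\[
M_f(m,\nu)=\sup\{\Theta_f(x,\lambda):\ x,\lambda\ge0,\ \lambda/\nu+\nu x/4=m\}.
\]
The following theorem is the basis of all our results.

\begin{theorem}\label{thm:main}
For all $f\in L^2$, $n\ge1$, $\nu>0$ and $0<\delta<1$,
\[
M_f((1+\delta)n,\nu)-R_n(\delta)\|f\|\ \le\ E_n(f,\nu)\ \le\ \frac6\delta M_f((1-\delta)n,\nu)+R_n(\delta)\|f\|.
\]
\end{theorem}
\begin{proof}
The unitary dilation that maps $V_n^\nu$ to $V_n^2$ changes $(x,\lambda)$ into $(\nu x/2,2\lambda/\nu)$. So we may assume $\nu=2$, and also $\|f\|=1$ and $\delta\ge n^{-1/2}$.

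For the lower bound, let $x+\lambda=2(1+\delta)n$ and $s=x-\delta n$. Take
\[
g=\mathbf 1_{[0,x]}\varphi_s\Pi_nf,\qquad h=P_\lambda(1-\varphi_s)\Pi_nf.
\]
Both have norm at most $1$. By \eqref{eq:cut} and Lemma~\ref{lem:cut}(ii), $\|\Pi_nf-g-h\|\le R_n(\delta)$. Hence $\Theta_f(x,\lambda)\le E_n(f,2)+R_n(\delta)$.

For the upper bound, let $m=(1-\delta)n$ and $r=\lceil4/\delta\rceil$. For $0\le j\le r$, put $x_j=2mj/r$, $\lambda_j=2m-x_j$ and $s_j=x_j+\delta n/2$. The functions
\[
\psi_0=\varphi_{s_1},\qquad \psi_j=\varphi_{s_{j+1}}-\varphi_{s_j}\quad(1\le j<r),\qquad \psi_r=1-\varphi_{s_r}
\]
are nonnegative and sum to $1$. Let $g_j,h_j$ be admissible in the definition of $\Theta_f(x_j,\lambda_j)$, so that $g_0=h_r=0$. For $j\ge1$ we have $\psi_j\le1-\varphi_{s_j}$, and so $\|\psi_jg_j\|\le e^{-\delta^2n/8}$ by \eqref{eq:cut}. For $j<r$ we have $s_{j+1}+\lambda_j\le(2-\delta)n$, and so $\|(I-\Pi_n)\psi_jh_j\|\le R_n(\delta)$ by Lemma~\ref{lem:cut}(i). Thus
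\[
\|(I-\Pi_n)\psi_jf\|\le\|f-g_j-h_j\|+R_n(\delta),\qquad 0\le j\le r.
\]
Take the infimum over $g_j,h_j$, sum over $j$, and use $r+1\le6/\delta$.
\end{proof}

Since $\Theta_f(x,\lambda)\le\min\{T_f(x),S_f(\lambda)\}$, we obtain in particular, for every $\theta\in[0,1]$,
\begin{align}
E_n(f,\nu)&\ge\max\big\{T_f(4(1+\delta)n/\nu),\,S_f((1+\delta)n\nu)\big\}-R_n(\delta)\|f\|,\label{eq:low}\\
E_n(f,\nu)&\le\frac6\delta\max\big\{T_f(4\theta(1-\delta)n/\nu),\,S_f((1-\theta)(1-\delta)n\nu)\big\}+R_n(\delta)\|f\|.\label{eq:up}
\end{align}

\begin{remark}
Hermite approximation by $e^{-\beta^2y^2/2}$ times polynomials of degree $N$ is a special case. Write the target as $f_0(y^2)+yf_1(y^2)$. The problem splits into two Laguerre problems with $\alpha=\mp1/2$, $\nu=\beta^2$ and $n=N/2+O(1)$. With $x=y^2$ and $\lambda=\eta^2/4$, the transform $\Hk$ becomes the cosine or sine transform, and the segment becomes the ellipse $\beta^2y^2+\eta^2/\beta^2=2N$. For $\theta=1/2$, \eqref{eq:up} truncates $\beta|y|$ and $|\eta|/\beta$ at about $\sqrt{(1-\delta)N}$. The corresponding levels in \cite{HuYu1} and \cite{HuYu2} are $\sqrt{N/8}$ and $\sqrt{N/12}$.
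\end{remark}

We now solve for the scaling factor. Let $\|f\|=1$ and $0<\varepsilon<1$, and let $N(\varepsilon,\nu)$ be the least $n$ with $E_n(f,\nu)\le\varepsilon$. The set $K_\varepsilon=\{\Theta_f>\varepsilon\}$ is bounded and contains a segment of each axis. By the strict concavity of $\log x+\log\lambda$, the product $x\lambda$ attains its maximum on the closed convex hull of $K_\varepsilon$ at a single point $(x_\varepsilon,\lambda_\varepsilon)$. Put
\[
n_\varepsilon=\sqrt{x_\varepsilon\lambda_\varepsilon},\qquad \nu_\varepsilon=2\sqrt{\lambda_\varepsilon/x_\varepsilon},\qquad h_\varepsilon(\nu)=\sup_{K_\varepsilon}\Big(\frac\lambda\nu+\frac{\nu x}4\Big).
\]
The hull lies below the tangent $x/x_\varepsilon+\lambda/\lambda_\varepsilon=2$ to the hyperbola $x\lambda=n_\varepsilon^2$, which means that $h_\varepsilon(\nu_\varepsilon)=n_\varepsilon$. Since the hull also contains $(x_\varepsilon,\lambda_\varepsilon)$, we get
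\begin{equation}\label{eq:cosh}
n_\varepsilon\cosh\log(\nu/\nu_\varepsilon)\ \le\ h_\varepsilon(\nu)\ \le\ n_\varepsilon\max\{\nu/\nu_\varepsilon,\nu_\varepsilon/\nu\}.
\end{equation}

\begin{theorem}\label{thm:opt}
Suppose that $n_\varepsilon/\log(1/\varepsilon)\to\infty$ as $\varepsilon\to0$.
\begin{itemize}
\item[\rm(i)] For each $\delta\in(0,1)$, all small $\varepsilon$ and all $\nu>0$,
\[
\frac{h_{2\varepsilon}(\nu)}{1+\delta}\le N(\varepsilon,\nu)\le\frac{h_{\delta\varepsilon/7}(\nu)}{1-\delta}+1.
\]
\item[\rm(ii)] If also $n_{\varepsilon/2}\sim n_\varepsilon$, then, uniformly in $\nu>0$,
\[
(1-o(1))\cosh\log(\nu/\nu_\varepsilon)\le\frac{N(\varepsilon,\nu)}{n_\varepsilon}\le(1+o(1))\max\{\nu/\nu_\varepsilon,\nu_\varepsilon/\nu\}.
\]
In particular, $\min_\nu N(\varepsilon,\nu)\sim n_\varepsilon$, and a choice $\nu=\nu(\varepsilon)$ achieves this if and only if $\nu(\varepsilon)\sim\nu_\varepsilon$.
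\end{itemize}
\end{theorem}
\begin{proof}
By hypothesis, $R_n(\delta)\le\varepsilon/7$ for all $n\ge n_{2\varepsilon}/3$ once $\varepsilon$ is small. Let $n$ be the largest integer with $(1+\delta)n<h_{2\varepsilon}(\nu)$. Then $M_f((1+\delta)n,\nu)>2\varepsilon$ by the monotonicity of $\Theta_f$, so $E_n(f,\nu)>\varepsilon$ by Theorem~\ref{thm:main}. If instead $(1-\delta)n>h_{\delta\varepsilon/7}(\nu)$, then $M_f((1-\delta)n,\nu)\le\delta\varepsilon/7$, so $E_n(f,\nu)\le\varepsilon$. This proves (i).

In (ii), $n_{\kappa\varepsilon}\sim n_\varepsilon$ for each fixed $\kappa>0$, by monotonicity. For $\varepsilon'\ge\varepsilon''$, \eqref{eq:cosh} gives
\[
n_{\varepsilon'}\cosh\log(\nu_{\varepsilon''}/\nu_{\varepsilon'})\le h_{\varepsilon'}(\nu_{\varepsilon''})\le n_{\varepsilon''}.
\]
Hence $\nu_{\kappa\varepsilon}\sim\nu_\varepsilon$ as well. Combine (i) with \eqref{eq:cosh} and let $\delta\to0$.
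\end{proof}

The first hypothesis excludes functions for which some choice of scaling factors gives geometric convergence. The second excludes algebraic convergence. Both hold if $n_\varepsilon\sim C\log^b(1/\varepsilon)$ with $b>1$.

\subsection{Analytic functions}
Fix $a,p,\rho>0$, and put $q=2p$ and $\gamma=q/(q+1)$. For $\varrho\ge\rho$, let $\mathcal A_\varrho$ be the set of functions $f$ that are analytic in $D_\rho$ and have the following property. For all $t<\varrho$ and $a'<a$, the function $f$ continues analytically to the part of $D_t$ outside some disc, and satisfies $|f(z)|\le Ce^{-a'|z|^p}$ there. The set $\mathcal A_\rho$ contains the class
\[
\mathcal B=\{f\text{ analytic in }D_\rho:\ |f(z)|\le e^{-a|z|^p}\text{ in }D_\rho\}.
\]

\begin{lemma}\label{lem:theta}
Let $f\in\mathcal A_\varrho$ and $0<\delta<1$. For all large $L$, we have $\Theta_f(x,\lambda)\le e^{-(1-\delta)L}$ in each of the cases
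\[
\text{\rm(a)}\quad 2\rho\sqrt\lambda\ge L,\qquad\qquad\text{\rm(b)}\quad ax^p\ge\delta L\ \text{ and }\ ax^p+2\varrho\sqrt\lambda\ge L.
\]
For $\varrho=\rho$, the threshold for $L$ is uniform over $f\in\mathcal B$.
\end{lemma}
\begin{proof}
Case (a) follows from Lemma~\ref{lem:PW}(i), with $\Gamma$ a horizontal line just below $\Im y=\rho$. In case (b), if $ax^p\ge(1-\delta/2)L$, we use $\Theta_f\le T_f$. Otherwise, put $y_0=\sqrt x$ and $\eta=2\sqrt\lambda$. By decreasing $\lambda$, we may assume that $ay_0^q+\varrho\eta=L$. Both $y_0$ and $\eta$ then tend to infinity with $L$. For small $\epsilon>0$, consider the even entire function
\[
\chi(y)=\frac b{\sqrt\pi}\int_{|w|>(1-\epsilon)y_0}e^{-b^2(y-w)^2}\dd w,\qquad b^2=L/y_0=o(L).
\]
For real $u,v$ we have $0\le\chi(u)\le1$ and $|\chi(u+\ii v)|\le e^{b^2v^2}\chi(u)$. Moreover, $1-\chi(u)\le e^{-\epsilon^2Ly_0}$ for $|u|\ge y_0$, and $\chi(u)\le e^{-\epsilon^2Ly_0}$ for $|u|\le(1-2\epsilon)y_0$.

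Let $f_1(z)=\chi(\sqrt z)f(z)$. The choice $g=\mathbf 1_{[0,x]}(f-f_1)$, $h=P_\lambda f_1$ gives
\[
\Theta_f(x,\lambda)\le e^{-\epsilon^2Ly_0}\|f\|+S_{f_1}(\lambda).
\]
Fix $t\in(\rho/2,\varrho)$ and $a'<a$. Apply Lemma~\ref{lem:PW}(i) to $f_1$, with a fixed contour that has height $\rho/2$ over a large bounded interval and height $t$ elsewhere. Splitting the integral at $|\Re y|=(1-2\epsilon)y_0$, we get
\[
S_{f_1}(\lambda)\le e^{o(L)}\Big(e^{-\epsilon^2Ly_0}+\exp\big(-a'(1-2\epsilon)^qy_0^q-t\eta\big)\Big).
\]
It remains to take $\epsilon$, $a-a'$ and $\varrho-t$ small. For $f\in\mathcal B$, all constants are independent of $f$.
\end{proof}

The quantities that appear in the answer are
\begin{equation}\label{eq:star}
\nu^*(n)=(a/\rho)^{2/(q+1)}(4n)^{(q-1)/(q+1)},\qquad L^*(n)=a^{1/(q+1)}(4\rho n)^{q/(q+1)}.
\end{equation}

\begin{theorem}\label{thm:ind}
Let $f\in\mathcal A_\varrho$ with $\varrho=\max\{1,p\}\rho$. Suppose that the parameters $a,p,\rho$ are exact for $f$, in the sense that
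\begin{equation}\label{eq:exact}
\log T_f(x)\sim-ax^p\quad(x\to\infty),\qquad \log S_f(\lambda)\sim-2\rho\sqrt\lambda\quad(\lambda\to\infty).
\end{equation}
If $n/\nu_n\to\infty$ and $n\nu_n\to\infty$, then
\begin{equation}\label{eq:rate}
\log E_n(f,\nu_n)\sim-\min\big\{a(4n/\nu_n)^p,\ 2\rho\sqrt{n\nu_n}\big\}.
\end{equation}
Moreover, $\log\inf_\nu E_n(f,\nu)\sim-L^*(n)$, and a sequence $\nu_n$ achieves this exponent if and only if $\nu_n\sim\nu^*(n)$. The upper bound in \eqref{eq:rate} does not require \eqref{eq:exact}.
\end{theorem}
\begin{proof}
Write $\nu=\nu_n$. The minimum in \eqref{eq:rate} equals
\[
L^*(n)\min\{(\nu^*(n)/\nu)^p,\ (\nu/\nu^*(n))^{1/2}\}.
\]
This is $O(n^\gamma)$ with $\gamma<1$, so $R_n(\delta)$ is negligible for fixed $\delta$. The lower bound for $E_n$ follows from \eqref{eq:low} and \eqref{eq:exact} on letting $\delta\to0$.

For the upper bound, let $m=(1-\delta)n$, and let $L$ be the same minimum with $m$ in place of $n$. A point of the segment $\lambda/\nu+\nu x/4=m$ has the form $x=4ms/\nu$, $\lambda=m\nu(1-s)$ with $0\le s\le1$. Thus $ax^p\ge s^pL$ and $2\rho\sqrt\lambda\ge\sqrt{1-s}\,L$. If $s^p\ge\delta$, then case (b) of Lemma~\ref{lem:theta} applies, because $1-s^p\le\max\{1,p\}\sqrt{1-s}$. Otherwise case (a) applies with $(1-\delta^{1/p})^{1/2}L$ in place of $L$. Theorem~\ref{thm:main}, with $\delta\to0$, now gives \eqref{eq:rate}.

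The same argument works along subsequences. If $n/\nu_n$ or $n\nu_n$ is bounded along a subsequence, then $E_n(f,\nu_n)$ stays away from zero along it, by \eqref{eq:low}. The statements on optimality follow.
\end{proof}

\begin{remark}\label{rk:poles}
The first condition in \eqref{eq:exact} holds if $\log|f(x)|\sim-ax^p$. The second holds if, in some larger parabola $D_{\rho'}$, the function $f$ is meromorphic and rapidly decreasing, with finitely many poles, at least one of them on $\partial D_\rho$. Indeed, moving $\Gamma$ in \eqref{eq:contour} across the poles $u_j+\ii\rho$ gives
\[
(v/2)^\alpha\Hk f(v^2/4)=v^{m-3/2}e^{-\rho v}\Big(\sum_jb_je^{\ii u_jv}+o(1)\Big),
\]
where $m$ is the highest order of these poles and not all $b_j$ vanish. The mean square of the sum is bounded below on all intervals of a sufficiently large fixed length. Hence $S_f(\eta^2/4)\ge c\,e^{-\rho\eta}$ for large $\eta$.
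\end{remark}

The example used in \cite[Section~6.4]{Wang2024} to illustrate the open problem is $f(x)=e^{-x}/(9+4x)$. Here $a=p=1$ and $\rho=3/2$, so
\[
\nu^*(n)=(16n/9)^{1/3},\qquad \inf_\nu E_n(f,\nu)=\exp\big(-(1+o(1))(6n)^{2/3}\big).
\]
The factor $\nu=5$, which performed best in the experiments there, equals $\nu^*(n)$ at $n\approx70$. For $f(x)=\operatorname{sech}(\pi x/16)$ we have $p=1$, $a=\pi/16$ and $\rho=2$, so the optimal exponent is $(4\pi n^2)^{1/3}$.

\section{Optimal scaling of Laguerre interpolation}\label{sec:interp}
Let $\xi_j,\omega_j$, $0\le j\le n$, be the Gauss nodes and weights for $x^\alpha e^{-x}$. Let $I_n^\nu f\in V_n^\nu$ interpolate $f$ at the points $\xi_j/\nu$. The rule
\[
Q_n^\nu f=\sum_{j=0}^nw_jf(\xi_j/\nu),\qquad w_j=\nu^{-\alpha-1}e^{\xi_j}\omega_j,
\]
approximates $\int_0^\infty f(x)x^\alpha\dd x$ and is exact on $V_{2n+1}^{2\nu}$.

\begin{lemma}\label{lem:transfer}
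Let $f\in\mathcal A_\rho$, $1/n\le\nu\le n$ and $0<\theta<1$, and write $f=\sum_kc_k\ell_k^\nu$. Each of the quantities
\[
\sum_{k>n}|c_k|\big(\|\ell_k^\nu\|_\infty+\|\ell_k^\nu\|_1\big),\qquad\|f-I_n^\nu f\|,\qquad\|f-I_n^\nu f\|_\infty
\]
is at most $C_\theta n^CE_n(f,\nu)^{1-\theta}$. The error of $Q_n^\nu f$ is at most $C_\theta n^CE_{2n+1}(f,2\nu)^{1-\theta}$. The constants are uniform over $f\in\mathcal B$.
\end{lemma}
\begin{proof}
By Cauchy's estimates, all derivatives of $f$ decay rapidly on $\R_+$. Hence $\|\mathcal L_\nu^mf\|\le C_mn^m$ for every $m$, and integration by parts with \eqref{eq:eigen} gives $|c_k|\le C_m(n/k)^m$. For $k>n$ we also have $|c_k|\le E_n(f,\nu)$, so
\[
|c_k|\le E_n(f,\nu)^{1-\theta}C_m^\theta(n/k)^{m\theta}.
\]
For an integer $j>(\alpha+1)/2$, the three-term recurrence gives $\|\ell_k^1\|_1\le C\|(1+x)^j\ell_k^1\|\le C(k+1)^j$. Together with \eqref{eq:eigen}, this shows that $\|\ell_k^\nu\|_\infty+\|\ell_k^\nu\|_1\le Ck^C$ for $k>n$. Taking $m$ large proves the first bound.

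Gauss quadrature underestimates the integral of $e^{tx}$ for $0<t<1$, since all derivatives of this function are positive. Thus $\sum_j\omega_je^{t\xi_j}\le\Gamma(\alpha+1)(1-t)^{-\alpha-1}$. Taking $t=n/(n+1)$ and using $\xi_j\le Cn$, we get $\sum_jw_j\le Cn^C$. For $g=f-\Pi_n^\nu f$, exactness gives
\[
\|I_n^\nu g\|^2=Q_n^\nu|g|^2\le Cn^C\|g\|_\infty^2,
\]
and $\|I_n^\nu g\|_\infty\le Cn^C\|I_n^\nu g\|$ by \eqref{eq:eigen}. Since $f-I_n^\nu f=g-I_n^\nu g$, the next two bounds follow. Finally, the quadrature error is at most $\|g\|_1+\|g\|_\infty\sum_jw_j$ with $g=f-\Pi_{2n+1}^{2\nu}f$.
\end{proof}

Since also $\|f-I_n^\nu f\|\ge E_n(f,\nu)$, the factor $\nu^*(n)$ and the exponent $L^*(n)$ of Theorem~\ref{thm:ind} are optimal for interpolation too.

We turn to the worst case over $\mathcal B$. Define
\[
\Psi(n,\nu)=\min\big\{ax^p+2\rho\sqrt\lambda:\ x,\lambda\ge0,\ \lambda/\nu+\nu x/4=n\big\}.
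\]
Let $(s_p,t_p)$ maximize $st$ on the convex hull of $\Delta_p=\{(s,t)\in\R_+^2:s^p+\sqrt t\le1\}$, and put $\mu_p=2\sqrt{s_pt_p}$. For $p\le1$ the hull is a triangle, so $s_p=t_p=1/2$ and $\mu_p=1$.

\begin{theorem}\label{thm:class}
Let $e_n(\nu)$ be either $\sup_{f\in\mathcal B}E_n(f,\nu)$ or $\sup_{f\in\mathcal B}\|f-I_n^\nu f\|$. Then, uniformly for $1/n\le\nu\le n$,
\begin{equation}\label{eq:class}
\log e_n(\nu)=-\Psi(n,\nu)+o(n^\gamma),
\end{equation}
and the lower bound holds uniformly for all $\nu>0$. Moreover, $\log\inf_\nu e_n(\nu)\sim-L^*(n/\mu_p)$, and a sequence $\nu_n$ achieves this exponent if and only if
\[
\nu_n\sim\sqrt{t_p/s_p}\ \nu^*(n/\mu_p).
\]
\end{theorem}

The lower bounds here and in Section~\ref{sec:appl} use two auxiliary functions. The first is
\[
W(z)=c\exp\big(-a'(z+4\rho^2)^p\big),\qquad a'>a,
\]
which belongs to $\mathcal B$ when $c$ is small. The second, for real points $y_1,\dots,y_m$, is
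\[
B(y)=\prod_{j=1}^m\tanh\frac{\pi(y-y_j)}{4\rho},
\]
which satisfies $|B|\le1$ in the strip $|\Im y|<\rho$. The kernel $G(v)=-\log|\tanh(\pi v/(4\rho))|$ has integral $\pi\rho$ over $\R$ and decays exponentially. Consequently, if $m_I$ of the points lie within distance $r\ge1$ of an interval $I$, then
\begin{equation}\label{eq:green}
-\int_I\log|B(y)|\dd y\le\pi\rho\,m_I+Cme^{-cr}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Note that $\Psi(n,\nu)\le L^*(n)=O(n^\gamma)$, and that
\[
\Psi(n,\nu)\le\Psi(tn,\nu)\le t^{\max\{p,1/2\}}\Psi(n,\nu),\qquad t\ge1.
\]

\emph{Upper bound.} Let $L=\Psi((1-\delta)n,\nu)$. If $L<\delta n^\gamma$, we use $E_n(f,\nu)\le C$. Otherwise, each point of the segment $\lambda/\nu+\nu x/4=(1-\delta)n$ satisfies either case (b) of Lemma~\ref{lem:theta} with $\varrho=\rho$, or $2\rho\sqrt\lambda\ge(1-\delta)L$. Hence $M_f((1-\delta)n,\nu)\le e^{-(1-\delta)^2L}$. Theorem~\ref{thm:main} and Lemma~\ref{lem:transfer}, with $\delta,\theta\to0$, give the upper bound for both errors.

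\emph{Lower bound.} Form $B$ from the $2n+2$ points $\pm\sqrt{\xi_j/\nu}$. Then $B$ is even, and $f(z)=W(z)B(\sqrt z)$ is a function in $\mathcal B$ with $I_n^\nu f=0$. Put $n'=n+(\alpha+3)/2$. The points $\sqrt{\xi_j/\nu}$ are zeros of a solution of
\[
u''+\big(4n'\nu-\nu^2y^2+(\tfrac14-\alpha^2)y^{-2}\big)u=0;
\]
see \cite[(5.1.2)]{Szego}. Choose $y_*\ge0$ and $\eta_*=(4n'\nu-\nu^2y_*^2)^{1/2}$ so that $ay_*^q+\rho\eta_*=\Psi(n',\nu)$. Both terms are $O(n^\gamma)$. Let $r=\log^2n$ and $I=[y_*+2r,\,y_*+2r+r^2]$. For $y\ge y_*+r$, the coefficient of $u$ is at most $(\eta_*+1)^2$. Sturm's comparison theorem therefore gives $m_I\le1+(\eta_*+1)(r^2+2r)/\pi$. By \eqref{eq:green},
\begin{equation}\label{eq:means}
-\frac1{|I|}\int_I\log|B(y)|\dd y\le\rho\eta_*+o(n^\gamma),\qquad-\frac1{|I|}\int_I\log W(y^2)\dd y\le a'y_*^q+o(n^\gamma).
\end{equation}
The weight $y^{2\alpha+1}$ is at least $n^{-C}$ on $I$. Jensen's inequality now gives $\log\|f\|\ge-(a'/a)\Psi(n,\nu)-o(n^\gamma)$. Letting $a'\to a$ proves the lower bound for interpolation, for all $\nu$.

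For $1/n\le\nu\le n$, Lemma~\ref{lem:transfer} transfers this bound to the projection. For other $\nu$, take a function $f_0\in\mathcal B$ that is not entire, such as a multiple of $W(z)/(z+4\rho^2)$. By \eqref{eq:low} with $\delta=1/2$, we have $E_n(f_0,\nu)\ge\min\{T_{f_0}(6),S_{f_0}(2)\}-o(1)$. This minimum is positive by Lemma~\ref{lem:PW}(ii), so the lower bound holds here too.

\emph{Optimization.} We have $\Psi(n,\nu)\ge L$ exactly when $\lambda/\nu+\nu x/4\le n$ on the set
\[
\{ax^p+2\rho\sqrt\lambda\le L\}=\big\{\big((L/a)^{1/p}s,\ L^2t/(4\rho^2)\big):(s,t)\in\Delta_p\big\}.
\]
Apply the argument for \eqref{eq:cosh} to this set. The least admissible $n$ is $\mu_pL^{1+1/q}/(4\rho a^{1/q})$, and it is attained only at $\nu=\sqrt{t_p/s_p}\,a^{1/q}L^{1-1/q}/\rho$. Solving for $L$ gives the stated maximum of $\Psi(n,\cdot)$ and its unique maximizer. Finally, $\Psi(n,\kappa n^{(q-1)/(q+1)})=n^\gamma\Psi(1,\kappa)$, where $\Psi(1,\kappa)$ is continuous and tends to $0$ as $\kappa\to0$ or $\infty$. So the last assertion follows from \eqref{eq:class}.
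\end{proof}

\begin{remark}\label{rk:mu}
The constant $\mu_p$ is nondecreasing in $p$. For $p=2$, the inequality $(1-s^2)^2\le\frac{32}{27}(1-s)$ on $[0,1]$, with equality at $s=1/3$ and $s=1$, gives $(s_2,t_2)=(\frac12,\frac{16}{27})$ and $\mu_2=\sqrt{32/27}$. Since $s_2\ne t_2$, the optimal factor does not balance the two truncation errors.

For $p=3$, the curve $t=(1-s^3)^2$ is concave for $s^3\le2/5$ and convex afterwards, and $st$ is largest on it at $s^3=1/7$. The tangent there meets $t=0$ at $s=2\cdot7^{-1/3}>1$, so it lies above the curve. Hence $\mu_3=\frac{12}7\,7^{-1/6}<4/\pi$. For $p=7/2$, the point of the boundary curve with $s^p=1/8$ gives $\mu_{7/2}\ge\frac74\,8^{-1/7}>4/\pi$.
\end{remark}

\section{Laguerre approximations for entire functions}\label{sec:entire}
The precise rate for entire functions was also left open in \cite{Wang2024}. For particular functions, asymptotics of Hermite coefficients were derived by steepest descent in \cite{Boyd1984}. For functions with super-exponential decay, Theorem~\ref{thm:main} gives a general formula.

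\begin{theorem}
Let $p>1$. Let $f$ be entire, with $|f(z)|\le Ce^{C|z|^p}$ in $\mathbb C$ and $|f(x)|\le Ce^{-ax^p}$ on $\R_+$. Suppose that
\[
\sigma=\limsup_{t\to\infty}\ t^{-2p}\log\sup_{D_t}|f|
\]
is positive. Then $\sigma$ is finite and, for every fixed $\nu>0$,
\[
\limsup_{n\to\infty}\frac{\log E_n(f,\nu)}{n^{p/(2p-1)}}=-(2p-1)\,\sigma^{-1/(2p-1)}\,(\nu/p^2)^{p/(2p-1)}.
\]
\end{theorem}
\begin{proof}
By the Phragm\'en--Lindel\"of principle, $|f(y^2)|\le Ce^{-a|y|^q/2}$ in a double sector $|\Im y|\le c|\Re y|$. So only the points with $|y|\le Ct$ matter in the strip $|\Im y|\le t$, and $\sigma<\infty$. Put $q'=q/(q-1)$ and $\sigma'=(q-1)\sigma^{-1/(q-1)}q^{-q'}$, so that $\sigma t^q$ and $\sigma'\eta^{q'}$ are Legendre conjugate.

Lemma~\ref{lem:PW}(i), on the line $\Im y=t=(\eta/(q\sigma))^{1/(q-1)}$, gives
\[
\limsup_{\eta\to\infty}\eta^{-q'}\log S_f(\eta^2/4)\le-\sigma'.
\]
If this inequality were strict, Lemma~\ref{lem:PW}(ii) would give $\sup_{D_t}|f|\le C\exp(\sigma_1t^q)$ with $\sigma_1<\sigma$. So equality holds. By \eqref{eq:low}, and \eqref{eq:up} with $\theta=\delta$,
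\[
S_f((1+\delta)n\nu)-O(e^{-cn})\le E_n(f,\nu)\le\frac6\delta S_f((1-\delta)^2n\nu)+O(e^{-cn}),
\]
where $c$ may depend on $\delta$. Since $q'/2=p/(2p-1)<1$, the remainders are negligible. Letting $\delta\to0$ shows that the upper limit in the theorem is $-\sigma'(2\sqrt\nu)^{q'}$.
\end{proof}

For $e^{-x^2}$, $e^{-x^2}\sin x$ and $e^{-x^2}\cos x$, with or without a factor $e^{-x/2}$, we have $p=2$ and $\sigma=8$. With $\nu=1$, the rate is $\exp(-\kappa n^{2/3})$ with $\kappa=3\cdot2^{-7/3}\approx0.595$. This explains the value $\kappa=3/5$ observed in \cite[Section~5]{Wang2024}.

\section{Applications}\label{sec:appl}
For $A>0$, we write
\[
\Lambda_N(A)=a^{1/(q+1)}(\pi\rho N/A)^{q/(q+1)}.
\]
Equivalently, $L=\Lambda_N(A)$ means that $N=ALY/(\pi\rho)$, where $Y=(L/a)^{1/q}$. So a method with error $\exp(-(1+o(1))\Lambda_N(A))$ needs, for a given accuracy, a number of terms asymptotically proportional to $A$. Note that $L^*(n/\mu_p)=\Lambda_n(\pi\mu_p/4)$.

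\subsection{Gauss--Laguerre quadrature}
\begin{theorem}\label{thm:GL}
Uniformly for $1/n\le\nu\le n$,
\[
\log\sup_{f\in\mathcal B}\Big|\int_0^\infty f(x)x^\alpha\dd x-Q_n^\nu f\Big|=-\Psi(2n,2\nu)+o(n^\gamma),
\]
and the lower bound holds uniformly for all $\nu>0$. The best exponent is $\Lambda_{2n}(\pi\mu_p/4)$, and it is achieved if and only if $\nu\sim\frac12\sqrt{t_p/s_p}\,\nu^*(2n/\mu_p)$.
\end{theorem}
\begin{proof}
The upper bound follows from Lemma~\ref{lem:transfer} and Theorem~\ref{thm:class}. For the lower bound, repeat the construction in the proof of Theorem~\ref{thm:class} with $f(z)=W(z)B(\sqrt z)^2$. This function is nonnegative on $\R_+$, and $Q_n^\nu f=0$. Now choose $y_*$ to minimize $ay_*^q+2\rho\eta_*$; the minimum is $\Psi(2n',2\nu)$. Then \eqref{eq:means} and Jensen's inequality bound the integral of $f$ from below as required. The maximization of $\Psi$ was carried out above.
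\end{proof}

\subsection{Gauss--Hermite quadrature and the trapezoidal rule}
Let $\mathcal S$ be the class of functions $F$ that are analytic in $|\Im y|<\rho$ and satisfy $|F(y)|\le e^{-a|y|^q}$ there. We consider rules for $\int_\R F(y)\dd y$ with at most $N$ real nodes, and their worst-case errors over $\mathcal S$. For even $N$, the Gauss--Hermite rule with scale $\nu$ is the $N$-point rule that is exact for $e^{-\nu y^2}$ times polynomials of degree less than $2N$.

\begin{theorem}\label{thm:three}
In each of the following families, the smallest worst-case error is $\exp(-(1+o(1))\Lambda_N(A))$ as $N\to\infty$, with the stated value of $A$.
\begin{itemize}
\item[\rm(i)] Gauss--Hermite rules with arbitrary scale and even $N$: $A=\pi\mu_{q/2}/4$.
\item[\rm(ii)] Rules with equally spaced nodes and arbitrary step and weights: $A=1$. This is attained by truncated trapezoidal rules.
\item[\rm(iii)] All rules: $A=q/(q+1)$.
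\end{itemize}
\end{theorem}
\begin{proof}
The Gauss--Hermite rule is exact for odd functions. On even functions $f(y^2)$ it is $Q_n^\nu f$ with $\alpha=-1/2$ and $N=2n+2$. The even parts of the functions in $\mathcal S$ correspond exactly to $\mathcal B$, so (i) follows from Theorem~\ref{thm:GL}.

\emph{Lower bounds.} Form $B$ from the nodes of the rule. The function $F(y)=W(y^2)B(y)^2$ lies in $\mathcal S$, is nonnegative on $\R$, and vanishes at the nodes. Put $L=\Lambda_N(A)$ and $Y=(L/a)^{1/q}$. In case (iii), \eqref{eq:green} and Jensen's inequality on $[-Y,Y]$ give
\[
-\log\int_\R F\le\frac{a'Y^q}{q+1}+\frac{\pi\rho N}Y+o(L)=\Big(\frac{a'/a+q}{q+1}+o(1)\Big)L.
\]
In case (ii), let $h$ be the step and $r=\log^2N$. If $Nh\ge2(1-\delta)Y$, we use $I=[0,r^2]$ and obtain
\[
-\log\int_\R F\le(1+o(1))\,2\pi\rho/h+o(L)\le(1+o(1))L/(1-\delta).
\]
Otherwise, some interval $I\subset[-Y,Y]$ of length $r^2$ is at distance more than $r$ from all nodes, and it gives $-\log\int F\le(a'/a+o(1))L$. Let $a'\to a$ and $\delta\to0$.

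\emph{Upper bounds.} Let $P$ be an even polynomial with $P(s)>0$ and $P(s)\ge1-|s|^q$ on $[-1,1]$. For large $L$, put $Y=(L/a)^{1/q}$ and
\[
u(y)=\frac{LY}{2\pi\rho}\int_0^{y/Y}P(s)\dd s.
\]
Let $Y'$ be the largest point of $(0,Y]$ at which $u$ is an integer. As nodes, take the points $y_j\in(-Y',Y')$ with $u(y_j)\in\mathbb Z+\frac12$, and as weights take $1/u'(y_j)$. There are $\frac{LY}{\pi\rho}\int_0^1P+O(1)$ nodes.

Fix $t\in(0,\rho)$. In the rectangle $|\Re y|\le Y'$, $|\Im y|\le t$, we have
\begin{equation}\label{eq:uprime}
u'(y)=\frac L{2\pi\rho}\big(P(\Re y/Y)+O(1/Y)\big).
\end{equation}
Hence $u$ is real there only on the real axis. Let $\Gamma_\pm$ be the upper and lower halves of the boundary of the rectangle, both running from $-Y'$ to $Y'$. The residue theorem gives
\[
\int_{-Y'}^{Y'}F(y)\dd y-\sum_j\frac{F(y_j)}{u'(y_j)}=\int_{\Gamma_+}\frac{F(y)\dd y}{1+e^{-2\pi\ii u(y)}}+\int_{\Gamma_-}\frac{F(y)\dd y}{1+e^{2\pi\ii u(y)}}.
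\]
On the vertical sides, \eqref{eq:uprime} shows that $\Re u$ differs from an integer by $O(|\Im u|/Y)$, so the denominators are bounded away from zero. These sides and the tails $|y|>Y'$ therefore contribute at most $e^{-(1-o(1))L}$. On the horizontal sides, with $s=\Re y/Y$, the integrands are at most
\[
\exp\big(-L|s|^q-(t/\rho)LP(s)+o(L)\big)\le e^{-(t/\rho-o(1))L}.
\]
Letting $t\to\rho$ shows that the rule achieves $A=\int_0^1P$. The choice $P=1$ gives a truncated trapezoidal rule. By the Weierstrass theorem, $\int_0^1P$ can be made arbitrarily close to $\int_0^1(1-s^q)\dd s=q/(q+1)$.
\end{proof}

For Gaussian decay, $q=2$, the three constants are
\[
A_{\rm best}=\frac23\ <\ A_{\rm Gauss\text{-}Hermite}=\frac\pi4\ <\ A_{\rm trapezoidal}=1.
\]
The optimal Gauss--Hermite scale is $\nu\sim(a^2N/(2\rho^2))^{1/3}$. Without scaling, this rule is known to be much worse than the trapezoidal rule \cite{GKT,Trefethen2022}. That scaling restores the order $\exp(-CN^{2/3})$ was shown in \cite{HuYu1}, following an unpublished result of Weideman mentioned in \cite{Trefethen2022}. Theorem~\ref{thm:three} shows that optimal scaling reverses the comparison. By Remark~\ref{rk:mu}, Gauss--Hermite quadrature is the better of the two for all $q\le6$, and the worse for all $q\ge7$.

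\begin{remark}
For $q\ge1$, part (ii) for the trapezoidal rule is known \cite{GKT,Sugihara1997}. The lower bound in (iii) is Sugihara's argument with a better choice of interval; his bound corresponds to $1/A=2(2/(q+1))^{1/q}$. In \cite{GKT} it is asked whether the gap between these two bounds is due to the existence of faster rules or to a loss in the lower bound. For the class $\mathcal S$, part (iii) shows that faster rules always exist, and that the lower bound can also be improved when $q>1$. The case $q=1$ is closely related to Andersson's theorem on quadrature in $H^p$ \cite{Andersson1980}. Nonuniform nodes for such classes were designed by potential theory in \cite{TOS}.
\end{remark}

\subsection{Comparison with the best subspace}
Let $d_n$ be the Kolmogorov width of $\mathcal B$ in $L^2$, that is, the infimum over all $n$-dimensional subspaces of the worst-case distance. We use a theorem of Fisher and Micchelli \cite{FM}: if $\mathfrak m$ is a positive measure on a compact subset of the unit disc, then the $n$-width of the unit ball of $H^\infty$ in $L^2(\mathfrak m)$ equals the infimum of the $L^2(\mathfrak m)$ norms of the Blaschke products of degree at most $n$.

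\begin{theorem}
We have $\log d_n\sim-\Lambda_n(q/(q+1))$. Hence, for a given worst-case accuracy, optimally scaled Laguerre approximation needs asymptotically $\pi\mu_p(q+1)/(4q)$ times as many terms as the best subspace. For $p=1$ this factor is $3\pi/8$.
\end{theorem}
\begin{proof}
We identify $D_\rho$ conformally with the unit disc. Let $L=\Lambda_n(q/(q+1))$ and $Y=(L/a)^{1/q}$. The class $\mathcal B$ contains $W$ times the unit ball of $H^\infty(D_\rho)$. So $d_n\ge\inf\|\mathbf 1_{[1,Y^2]}Wb\|$, where $b$ ranges over the Blaschke products of degree at most $n$. A Blaschke factor with zero $y_0^2$ has the logarithmic modulus $-g(y,y_0)-g(y,-y_0)$ at $y^2$, where $g$ is the Green function of the strip $|\Im y|<\rho$. Since $\int_\R g(y,y_0)\dd y=\pi(\rho-|\Im y_0|)$, we have $-\int_0^\infty\log|b(y^2)|\dd y\le\pi\rho n$. Jensen's inequality on $[1,Y]$ gives
\[
-\log d_n\le\frac{a'Y^q}{q+1}+\frac{\pi\rho n}Y+o(L),
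\]
and letting $a'\to a$ proves the lower bound.

For the upper bound, let $L$ be large and $Y=(L/a)^{1/q}$, and put $D(y)=((1+\delta)L-a|y|^q)/(\pi\rho)$. Choose the points $y_j\in(0,Y]$ with $\int_0^{y_j}D=j-\frac12$. Their number is $n=(\frac q{q+1}+\delta)\frac{LY}{\pi\rho}+O(1)$. Form $B$ from the points $\pm y_j$, and let $r=\sqrt Y$. If $0\le y\le Y-2r$, then the gaps between these points within distance $r$ of $y$ are at most $h=(1+o(1))/D(y)$. Since $G$ decreases on $\R_+$,
\[
-\log|B(y)|\ge\frac2h\int_h^rG(v)\dd v\ge(1-o(1))(L-ay^q).
\]
Let $W_0(z)=\exp(-a''(z+4\rho^2)^p)$ with $0<a''<a$. It follows that $\|W_0b\|\le e^{-(a''/a-o(1))L}$, where $b(z)=B(\sqrt z)$ is a Blaschke product of degree $n$.

For $f\in\mathcal B$, the function $\phi=f/W_0$ is bounded by a constant in $D_\rho$. In the disc variable, the residue theorem gives
\[
\phi(\zeta)-\sum_{j=1}^n\phi(\zeta_j)u_j(\zeta)=\frac{b(\zeta)}{2\pi\ii}\int_{|w|=1}\frac{\phi(w)}{b(w)}\,\frac{(1-|\zeta|^2)\dd w}{(w-\zeta)(1-\bar\zeta w)},
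\]
where the $\zeta_j$ are the zeros of $b$, and the $u_j$ are bounded functions independent of $f$. The kernel is the Poisson kernel, so the right side is at most $C|b(\zeta)|$ in modulus. Thus the span of the functions $W_0u_j$ approximates $\mathcal B$ within $C\|W_0b\|$. Let $a''\to a$ and $\delta\to0$.
\end{proof}

\subsection{The Weeks method}
The Weeks method expands $e^{-\sigma t}f(t)$ as $\sum_kc_ke^{-\nu t/2}L_k(\nu t)$ and computes the first $n+1$ coefficients from the Laplace transform of $f$. By the aliasing formula, its error at $t$ is at most $2e^{\sigma t}\sum_{k>n}|c_k|$; see \cite[Section~6.3]{Wang2024}. Suppose that $e^{-\sigma t}f(t)$ satisfies the hypotheses of Theorem~\ref{thm:ind} with $\alpha=0$. By Lemma~\ref{lem:transfer}, the choice $\nu=\nu^*(n)$ then gives an error of at most $e^{\sigma t}\exp(-(1-o(1))L^*(n))$. For $f(t)=1/(1+t)$ and $\sigma=1$, the factor $\nu=(4n)^{1/3}$ gives the exponent $(4n)^{2/3}$, in place of the exponent $2\sqrt{2n}$ obtained in \cite{Wang2024} for $\nu=2$.

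\section{Conclusions}\label{sec:concl}
The error of scaled Laguerre approximation is governed by the joint truncation error on a single line segment, and the optimal scaling factor can be read off from the convex hull of a level set. For analytic functions this gives the optimal factor and the exact exponent for projection, interpolation and Gauss quadrature, together with the exact loss relative to the best possible methods.

Two questions are not settled here. When the best rate is geometric or algebraic, Theorem~\ref{thm:main} still applies, but it does not give the leading constant of the optimal scaling factor. Also, our asymptotic formulas concern the logarithm of the error, and they leave its lower-order terms undetermined.

\end{document}
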